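\documentclass[aps,prd,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,bm}
\newcommand\ed{\varepsilon}
\newcommand\del{\partial}
\newcommand\bmu{\bm\mu}
\newcommand\bn{\bm n}
\newcommand\be{\bm e}
\newcommand\bq{\bm q}

\begin{document}

\title{Thermal chiral waves at relativistic rotation, strong magnetic field and finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal chiral vortical and magnetic waves were found as small perturbations of a chiral fluid with one charge, in slow rotation or in a weak magnetic field. We extend them to any number of charges, any equation of state, relativistic rotation and arbitrary field strength. For a rotating fluid we derive the first-order wave equation, dissipation included, to all orders in $\Omega r$. Centrifugal buoyancy adds inertia to the waves and slows them down. In a conformal fluid the velocity is independent of radius, and with an absorbing wall the quality factor obeys a bound independent of $\Omega$. For ideal flow along a magnetic field of any strength, we show that the nonlinear equations have an exact conserved current in addition to energy, momentum, charges and entropy. This current turns the fluid into a system of interacting chiral bosons, and it prevents smooth evolution from reversing any wave relative to the fluid. We also bracket the velocities at all field strengths and solve for the weak-field wave at arbitrary amplitude.
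\end{abstract}

\maketitle

\section{Introduction}

Anomalies add non-dissipative currents to the hydrodynamics of chiral matter~\cite{SS,NO}, and these currents can turn diffusion modes into waves. The chiral magnetic~\cite{KY}, vortical~\cite{JHL} and heat~\cite{Ch} waves are examples. Kalaydzhyan and Murchikova~\cite{KM} included energy and momentum fluctuations at nonzero density and found two isobaric modes, the thermal chiral vortical and magnetic waves. Their calculation is linear and has one charge. It assumes a weak magnetic field and $\Omega r\ll1$, where $\Omega$ is the angular velocity and $r$ the distance from the axis.

Some of these restrictions have been relaxed. Abbasi et al.~\cite{Ab} treated vector and axial charges at weak field and $\Omega r\ll1$, and a helical charge was added in Ref.~\cite{MAC}. Rybalka et al.~\cite{RGS} studied a slowly rotating plasma with dynamical electromagnetism. For one charge in a strong field, Ammon et al.~\cite{Am} obtained the linear longitudinal velocities as the roots of a cubic equation. The equivalent two-dimensional problem appears in Ref.~\cite{DHN}. To our knowledge, the thermal vortical wave has not been computed at finite $\Omega r$, and the nonlinear conservation law found below has not been noticed.

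We consider $N$ charges in external fields,
\begin{align}
\del_\mu T^{\mu\nu}=F_a^{\nu\alpha}J^a_\alpha,\qquad
\del_\mu J^{a\mu}=C_{abc}\,E_b\cdot B_c ,
\label{eom}
\end{align}
with $C_{abc}$ symmetric and signature $(-+++)$. It is convenient to treat entropy as one more charge, with index $I=0$:
\begin{align}
\bmu=(T,\mu_1,\dots,\mu_N),\qquad
\bn=\frac{\del p}{\del\bmu}=(s,n^1,\dots,n^N),\qquad
\chi=\frac{\del^2p}{\del\bmu\,\del\bmu}.
\end{align}
Then $w=\ed+p=\bmu\cdot\bn$ and $d\ed=\bmu\cdot\chi\,d\bmu$. The equation of state is arbitrary, apart from $s,w>0$ and thermodynamic stability, which includes $\chi>0$. We denote the coefficients of the $T^2$ terms in anomalous transport by $c_a$. For $N=1$ we write $C$ and $c_T$, as in Ref.~\cite{KM}.

The two main results are the wave equation (\ref{main}) and the conservation law (\ref{hidden}). The first holds to first order in the hydrodynamic expansion and to all orders in $\Omega r$. The second is exact for smooth ideal flow along the field, at any field strength and amplitude.

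\section{Chiral vortical wave}

Without external fields, the Landau-frame constitutive relations are~\cite{SS,NO}
\begin{align}
T^{\mu\nu}&=w\,u^\mu u^\nu+p\,g^{\mu\nu}+\tau^{\mu\nu},&
J^{I\mu}&=n^Iu^\mu+\xi^I\omega^\mu+j^{I\mu},\nonumber\\
\xi^I&=\frac{\del\Phi}{\del\mu_I}-\frac{2\Phi}{w}n^I,&
\Phi&=\tfrac13C_{abc}\mu_a\mu_b\mu_c+c_a\mu_aT^2 .
\label{const}
\end{align}
Here $\omega^\mu=\frac12\epsilon^{\mu\nu\alpha\beta}u_\nu\del_\alpha u_\beta$, and $\tau^{\mu\nu}$ is the usual viscous stress, with shear viscosity $\eta\ge0$. With $\alpha_a=\mu_a/T$ and conductivity matrix $\sigma\geq0$, the diffusion currents are
\begin{align}
j^{a\mu}=-T\sigma_{ab}(g^{\mu\nu}+u^\mu u^\nu)\del_\nu\alpha_b,\qquad j^{0\mu}=-\alpha_aj^{a\mu}.
\end{align}
Thus $J^{0\mu}$ is the entropy current.

The background is rigid rotation about the $z$ axis with $\Omega>0$. It is an exact solution for $\Omega r<1$:
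\begin{align}
u=\gamma(\del_t+\Omega\del_\varphi),\qquad
\gamma=(1-\Omega^2r^2)^{-1/2},\qquad
\bmu=\gamma\bmu(0),\qquad \omega=\gamma^2\Omega\,\del_z .
\end{align}
In particular $T=\gamma T_0$, where $T_0$ is the temperature on the axis, and
\begin{align}
\del_r\bmu=g\bmu,\qquad \del_rp=gw,\qquad g\equiv\gamma^2\Omega^2r .
\label{bg}
\end{align}
We count $\Phi$, $\sigma$ and the viscosities as first order in a microscopic length $\ell$. We expand in $\ell$ at fixed $\Omega$, $r$ and wavelength, and make no expansion in $\Omega r$.

We first rewrite the charge equations. Euler's equation gives $\del\cdot\omega=-2\,\omega\cdot\del p/w+O(\ell)$~\cite{SS}. Since $\Phi$ is a homogeneous cubic,
\begin{align}
\bmu\cdot\bm\xi=\Phi,\qquad \bmu\cdot d\bm\xi=2\Phi\,dp/w,\qquad
2\,\del\Phi/\del\bmu=G\bmu,\qquad G\equiv\frac{\del^2\Phi}{\del\bmu\,\del\bmu}.
\end{align}
Hence $\mu_I\,\del\cdot J^I=u\cdot\del\ed+w\,\del\cdot u$, up to terms that are $O(\ell^2)$ or quadratic in the departure from equilibrium. The right-hand side vanishes by the energy equation.

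The $N$ charge equations are therefore equivalent to $e_I\,\del\cdot J^I=0$ for all $\be$ in the $N$-dimensional space $\bn^\perp=\{\be:\be\cdot\bn=0\}$. To the same accuracy they read
\begin{align}
\be\cdot\chi\,U^\nu\del_\nu\bmu
+\be\cdot G\,\omega^\nu\Big(\del_\nu\bmu-\bmu\frac{\del_\nu p}{w}\Big)
+T\alpha_a[\be]\,\del\cdot j^a=0 .
\label{proj}
\end{align}
Here $U=u-2\Phi\omega/w$ is the velocity of the no-drag frame~\cite{nodrag}, and $\alpha_a[\be]=(e_a-\alpha_ae_0)/T$ is the change of $\alpha_a$ under $\delta\bmu=\be$.

\subsection*{Hydrodynamic modes for a general equation of state}

We look for slow axisymmetric perturbations, with $\del_t=O(\ell)$ and axial wave number $k\neq0$. Let $\delta\Omega(t,r,z)$ be the perturbation of the angular velocity, so that $\delta u_\varphi=\gamma^3r^2\delta\Omega$. The azimuthal equation is $w\,u\cdot\del u_\varphi+u_\varphi\,u\cdot\del p=-\nabla_\mu\tau^\mu{}_\varphi$. Its linearization is
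\begin{align}
w\gamma^4r^2\del_t\delta\Omega+\gamma u_\varphi\del_t\delta p+2w\gamma^3\Omega r\,u^r
={\cal T}\equiv\nabla\cdot(\eta\gamma^3r^2\nabla\delta\Omega),
\label{azim}
\end{align}
where $\nabla$ is the flat spatial gradient.

At order $\ell^0$ the equations give the following.
\begin{itemize}
\item The axial Euler equation gives $\delta p=0$, that is, $\delta\bmu\in\bn^\perp$.
\item Equation (\ref{azim}) gives $u^r=0$, and the energy equation then gives $u^z=0$.
\item The radial equation $\del_rp=w\gamma^2\Omega^2r$ gives $\delta(w\gamma^2\Omega^2)=0$.
\end{itemize}
Since $\delta w=\bmu\cdot\chi\,\delta\bmu$, the last condition is
\begin{align}
\delta\Omega=\Omega[\delta\bmu],\qquad
\Omega[\be]\equiv-\frac{\Omega}{2\gamma^2w}\,\bmu\cdot\chi\be .
\label{wind}
\end{align}
An isobaric perturbation changes the inertia of the fluid, and the rotation must adjust to keep the centrifugal force balanced. This is a relativistic thermal wind. Eliminating the meridional flow by such a balance, as we do next, is a method from geophysical fluid dynamics~\cite{El}.

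At order $\ell$, Eq.~(\ref{azim}) determines $u^r$. The wind also tilts the vortex lines. The spatial vorticity of a stationary flow is $\frac12\gamma^2\nabla\times\vec v$, so $\delta\omega^r=-\frac12\gamma^2r\,\del_z\delta\Omega$. Together these give
\begin{align}
\delta U^r=-\frac{\gamma r}{2\Omega}(\del_t-V\del_z)\delta\Omega+\frac{\cal T}{2w\gamma^3\Omega r},
\qquad V\equiv\frac{2\gamma\Omega\Phi}{w}.
\label{Ur}
\end{align}
The bracket multiplying $\omega^\nu$ in Eq.~(\ref{proj}) vanishes on the background, by Eq.~(\ref{bg}). The linearization of Eq.~(\ref{proj}) is therefore
\begin{align}
\gamma\,\be\cdot\chi(\del_t-V\del_z)\delta\bmu+g\,(\be\cdot\chi\bmu)\,\delta U^r
+\gamma^2\Omega\,\be\cdot G\,\del_z\delta\bmu
=T\alpha_a[\be]\,\nabla\cdot\big(T\sigma_{ab}\nabla\alpha_b[\delta\bmu]\big).
\end{align}
We insert Eq.~(\ref{Ur}), use $g\,\be\cdot\chi\bmu=-2\gamma^4w\Omega r\,\Omega[\be]$, and divide by $\gamma$. For every $\be\in\bn^\perp$ we obtain
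\begin{align}
\be\cdot M(\del_t-V\del_z)\delta\bmu+\gamma\Omega\,\be\cdot G\,\del_z\delta\bmu
=T_0\,\alpha_a[\be]\,\nabla\cdot\big(T\sigma_{ab}\nabla\alpha_b[\delta\bmu]\big)
+\Omega[\be]\,\nabla\cdot\big(\eta\gamma^3r^2\nabla\Omega[\delta\bmu]\big),
\label{main}
\end{align}
where
\begin{align}
M=\chi+\frac{\Omega^2r^2}{4w}\,(\chi\bmu)(\chi\bmu)^T .
\label{M}
\end{align}
There are no further conditions at this order. The energy equation determines $u^z=O(\ell)$, because $k\ne0$. The terms omitted from the radial and axial momentum equations are $\del_tu^{r,z}$ and viscous forces, and these are $O(\ell^2)$.

Equation (\ref{main}) describes $N$ thermal chiral vortical waves. Its left-hand side has no radial derivatives. Let $\lambda_j(r)$ and $\be_j(r)$ be the eigenvalues and eigenvectors of $G$ relative to $M$, with both forms restricted to $\bn^\perp$. The eigenvalues are real because $M>0$. Without dissipation the general solution is
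\begin{align}
\delta\bmu=\sum_{j=1}^N\be_j(r)\,f_j\big(r,z-v_j(r)t\big),\qquad
v_j(r)=\gamma\Omega\Big(\lambda_j(r)-\frac{2\Phi}{w}\Big).
\label{vj}
\end{align}
The first term is the velocity relative to the no-drag flow. Since $M\geq\chi$, the min--max principle shows that the centrifugal term in Eq.~(\ref{M}) can only reduce $|\lambda_j|$ and cannot change its sign.

With dissipation, take a mode $\propto e^{ikz-i\omega t}$ that vanishes at some radius $R<1/\Omega$. Set $\be=\delta\bmu^*$ and integrate over the cross-section. The right-hand side of Eq.~(\ref{main}) becomes real and non-positive. Hence ${\rm Im}\,\omega\le0$, and ${\rm Re}\,\omega/k$ lies between the smallest and largest of the $v_j(r)$.

For one charge with $n\neq0$, choose $\be=(1,-s/n)$. Then $\be\cdot\chi\be=c_p/T$, where $c_p=nT(\del(s/n)/\del T)_p$, and $\bmu\cdot\chi\be=(\del\ed/\del T)_p$. The velocity is
\begin{align}
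v(r)&=2\gamma\Omega\left[\frac{T\,[\,C\mu s^2+c_Tn(\mu n-2Ts)\,]}{n^2\,\tilde c_p}
-\frac{\mu}{w}\Big(c_TT^2+\frac C3\mu^2\Big)\right],\nonumber\\
\tilde c_p&=c_p+\frac{\Omega^2r^2T}{4w}\Big(\frac{\del\ed}{\del T}\Big)_p^2 ,
\label{v1}
\end{align}
with all quantities evaluated at radius $r$. On the axis this is the velocity of Ref.~\cite{KM}. There Eq.~(\ref{main}) also reproduces their diffusion constant $D_T=\sigma w^2/(n^2Tc_p)$.

Away from the axis, redshifting the known formula is not enough, and the correction can be large even for $\Omega r\ll1$. Suppose that $w$ and $c_p$ are dominated by a classical monatomic gas of mass $m\gg T$. Then $\tilde c_p/c_p=1+m\Omega^2r^2/(10T)$, so the correction is of order one once $\Omega r$ is comparable to the thermal speed.

\subsection*{Hydrodynamic modes in case $\ed=3p$}

In a conformal fluid $\chi\bmu=3\bn$, so $\Omega[\be]=0$ and $M=\chi$ on $\bn^\perp$. Moreover $\chi\propto\gamma^2$, $G\propto\gamma$ and $\Phi/w\propto1/\gamma$. All the velocities (\ref{vj}) are therefore independent of $r$.

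For $\sigma=0$ this persists at finite amplitude. Keep the rigid flow and put $\bmu=\gamma\bm m(t,r,\varphi,z)$, with $p(\bm m)$ constant. The stress tensor then equals its equilibrium value, and the charge equations reduce exactly to
\begin{align}
(\del_t+\Omega\del_\varphi)\,n^a(\bm m)+\Omega\,\del_z\xi^a(\bm m)=0 .
\end{align}
For one charge and small $\mu/T$ this is the inviscid form of the Burgers equation discussed in Ref.~\cite{BKY}.

We now restore diffusion, take $N=1$, and write $\delta\bmu=\gamma f\,\be(0)$. Equation (\ref{main}) becomes
\begin{align}
\gamma^4(\del_t+v\del_z)f=D_T\,\nabla\cdot(\gamma^2\nabla f),
\end{align}
with $v$ and $D_T$ evaluated on the axis. Heat conduction in rotating bodies without anomalies is studied in Ref.~\cite{GA}. Put $x=1-\Omega^2r^2$, $q=|k|/2\Omega$ and $f=F(x)\,e^{ik(z-vt)-\Gamma t}$. Then
\begin{align}
HF\equiv-x(1-x)F''+F'+q^2xF=\frac{\Gamma}{4\Omega^2D_T}\,F .
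\end{align}
Let the wall at $R<1/\Omega$ be held at fixed $\mu/T$, so that $F=0$ there. The operator $H$ is symmetric with weight $x^{-2}$. Thus $\Gamma$ is real, and every radial mode has ${\rm Re}\,\omega=vk$.

To bound $\Gamma$ we use Barta's method~\cite{Ba}. For $F_0=x^2e^{-\beta x}$, direct differentiation gives
\begin{align}
HF_0/F_0=2+3\beta+(q^2-\beta^2-4\beta)\,x+\beta^2x^2 .
\end{align}
The choice $\beta=\sqrt{4+q^2}-2$ removes the linear term. Integration by parts gives
\begin{align}
\int\frac{dx}{x^2}\,F^*HF=\int dx\,\frac{1-x}{x}\,F_0^2\,\big|(F/F_0)'\big|^2
+\int\frac{dx}{x^2}\,\frac{HF_0}{F_0}\,|F|^2 .
\end{align}
Every eigenvalue of $H$ is therefore at least $3\sqrt{4+q^2}-4$. By the Cauchy--Schwarz inequality this is at least $\sqrt5\,q$. Consequently
\begin{align}
\Gamma\ge D_T\Big(6\Omega\sqrt{k^2+16\Omega^2}-16\Omega^2\Big),\qquad
\frac{|{\rm Re}\,\omega|}{\Gamma}\le\frac{|v|/\Omega}{2\sqrt5\,D_T}.
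\label{Q}
\end{align}
Since $v\propto\Omega$, the last bound depends only on the state of the fluid on the axis. No choice of $\Omega$, $k$ or $R$ makes the wave sharper than this.

The constant is nearly optimal. As $R\to1/\Omega$, the trial function $x^2$, cut off near the wall, bounds the lowest eigenvalue by $2+3q^2/4$. At $q^2=8/3$ this equals $\sqrt6\,q$, so $\sqrt5$ cannot be replaced by any number above $\sqrt6$. The wall condition matters: an insulating wall allows a gapless mode, and Eq.~(\ref{Q}) then does not apply.

\section{Chiral magnetic wave}

Let the fields $B_a$ be constant and directed along $z$, and treat them as zeroth order in derivatives. We consider flows along $z$ that depend on $t$ and $z$. Parallel electric fields $E_a(t,z)$ are allowed. In the $(t,z)$ plane define
\begin{align}
u=(\cosh y,\sinh y),\qquad b=(\sinh y,\cosh y),\qquad
K=\begin{pmatrix}\kappa&0\\0&K_c\end{pmatrix},
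\end{align}
where $\kappa=c_aB_a$ and $(K_c)_{ab}=C_{abc}B_c$. In the no-drag frame the ideal constitutive relations in this plane are
\begin{align}
T^{\mu\nu}=\ed\,u^\mu u^\nu+p\,b^\mu b^\nu+{\cal F}(u^\mu b^\nu+b^\mu u^\nu),\qquad
\bm J^\mu=\bn\,u^\mu+K\bmu\,b^\mu,\qquad {\cal F}=\tfrac12\bmu\cdot K\bmu .
\label{constB}
\end{align}
These are the strong-field relations of Ref.~\cite{Am}, with the anomalous terms written for several charges~\cite{NO}. The pressure $p(\bmu,B)$ depends arbitrarily on the field. The magnetization enters only the transverse stress, which plays no role here.

Write $\dot X=u\cdot\del X$ and $X'=b\cdot\del X$, so that $\del\cdot u=y'$ and $\del\cdot b=\dot y$. With $\bm E=(0,E_a)$, Eqs.~(\ref{eom}) become
\begin{align}
\dot\bn+\bn\,y'+K(\bmu'+\bmu\,\dot y-\bm E)&=0,\label{B1}\\
\bn\cdot(\bmu'+\bmu\,\dot y-\bm E)+\bmu\cdot K(\dot\bmu+\bmu\,y')&=0 .\label{B2}
\end{align}
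Equation (\ref{B2}) is the projection of the energy-momentum equation on $b$. The projection on $u$ is the contraction of Eq.~(\ref{B1}) with $\bmu$, and it supplies the entropy component of that equation.

\subsection*{An additional conservation law}

Suppose first that $K$ is invertible. Solve Eq.~(\ref{B1}) for $\bmu'+\bmu\dot y-\bm E$ and substitute in Eq.~(\ref{B2}). This gives
\begin{align}
\bn\cdot K^{-1}(\dot\bn+\bn\,y')=\bmu\cdot K(\dot\bmu+\bmu\,y') .
\end{align}
Because $K$ is constant and symmetric, this is
\begin{align}
\dot\Delta+2\Delta\,y'=0,\qquad \Delta\equiv\bn\cdot K^{-1}\bn-\bmu\cdot K\bmu .
\label{Delta}
\end{align}
Therefore the sign of $\Delta$ is constant along each fluid worldline, and
\begin{align}
\del_\mu\big(\sqrt{|\Delta|}\;u^\mu\big)=0 .
\label{hidden}
\end{align}
This holds for every equation of state, and also in the presence of the electric fields. For one charge,
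\begin{align}
\Delta=\frac{s^2}{c_TB}+\frac{n^2}{CB}-B\,(c_TT^2+C\mu^2).
\end{align}

The current (\ref{hidden}) is independent of the known ones. Its density is proportional to $\cosh y$. The densities $T^{00}$ and $T^{0z}$ contain only $1$, $\cosh2y$ and $\sinh2y$, so they cannot contribute to it. A combination $\bm\lambda\cdot\bm J^0$ with constant $\bm\lambda$ contains $(\bm\lambda\cdot K\bmu)\sinh y$, which vanishes identically only for $\bm\lambda=0$.

For a vector magnetic field $\kappa=0$, and the law takes another form. Assume that $K_c$ is invertible, and define $\Delta_c$ as in Eq.~(\ref{Delta}) using only the charge components. The same substitution gives $s\,\del\cdot(Tb)=\frac12\dot\Delta_c+\Delta_c\,y'$. Since now $\dot s+sy'=0$, we obtain
\begin{align}
\del_\mu\Big(T\,b^\mu-\frac{\Delta_c}{2s}\,u^\mu\Big)=0 .
\label{hidden0}
\end{align}
This current is also independent of the known ones, because $T$ is not of the form $\bm\lambda\cdot K\bmu$.

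We return to invertible $K$ and set $\bm E=0$. The new current gives the equations a simple normal form. Let $\varsigma={\rm sign}\,\Delta\ne0$, and define
\begin{align}
W=\tanh y,\qquad \bq=\bm J^0,\qquad q_*=\sqrt{|\Delta|}\cosh y,\qquad h=T^{00},\qquad \pi=T^{0z}.
\end{align}
Substitution of Eq.~(\ref{constB}) verifies the identities
\begin{align}
\pi&=\tfrac12\bq\cdot K^{-1}\bq-\tfrac12\varsigma q_*^2,&
\bm J^z&=W\bq+\frac{K\bmu}{\cosh y},\label{id1}\\
h&=W\pi+\frac{\bmu\cdot\bq}{\cosh y}-p-W{\cal F},&
d(p+W{\cal F})&=\pi\,dW+\bq\cdot d\frac{\bmu}{\cosh y}.\label{id2}
\end{align}
Equations (\ref{id2}) give $dh=W\,d\pi+\bmu\cdot d\bq/\cosh y$. Wherever $Q=(\bq,q_*)$ can be used as coordinates on the space of states, Eqs.~(\ref{id1}) then give $K\,\del h/\del\bq=\bm J^z$ and $-\varsigma\,\del h/\del q_*=Wq_*$. The full nonlinear system is therefore
\begin{align}
\del_tQ+\del_z\Big(\hat K\,\frac{\del h}{\del Q}\Big)=0,\qquad
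\hat K=\begin{pmatrix}K&0\\0&-\varsigma\end{pmatrix}.
\label{normal}
\end{align}
With $Q=\del_z\phi$, it follows from the Lagrangian $-\frac12\del_t\phi\cdot\hat K^{-1}\del_z\phi-h(\del_z\phi)$. Sound and the thermal waves together thus form $N+2$ interacting chiral bosons~\cite{FJ}. In the language of Ref.~\cite{DN}, the $Q$ are flat coordinates of a Hamiltonian structure. The action contains $C$ and $c_T$ at the same time, whereas the actions of Ref.~\cite{DHN} contain only one or the other. For the Schwinger--Keldysh approach to such terms, see Ref.~\cite{GLR}.

\subsection*{Hydrodynamic modes at arbitrary $B$}

For $\bm E=0$ and $\psi=(\bmu,y)$, Eqs.~(\ref{B1}) and (\ref{B2}) read $A^0\dot\psi+A^z\psi'=0$, where
\begin{align}
A^0=\begin{pmatrix}\chi&K\bmu\\(K\bmu)^T&w\end{pmatrix},\qquad
A^z=\begin{pmatrix}K&\bn\\ \bn^T&\bmu\cdot K\bmu\end{pmatrix}.
\end{align}
The matrix $A^0$ is the Hessian of $p+W{\cal F}$ with respect to $(\bmu/\cosh y,W)$ at $W=0$. It is the static susceptibility matrix with momentum included, and thermodynamic stability requires $A^0>0$. The velocities relative to the local no-drag frame solve
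\begin{align}
\det(A^z-vA^0)=0 .
\label{sec}
\end{align}
They are real, and we order them as $v_0\le\dots\le v_{N+1}$. For $N=1$, Eq.~(\ref{sec}) is a cubic of the kind studied in Refs.~\cite{Am,DHN}.

As $B\to0$, the outer two roots become sound. The other $N$ roots are the thermal waves. At $K=0$ the kernel of $A^z$ is $\{(\be,0):\be\in\bn^\perp\}$, so to first order in $B$ their velocities are the eigenvalues of $K$ relative to $\chi$ on $\bn^\perp$. For one charge, after subtracting the Landau velocity ${\cal F}/w$, we get
\begin{align}
v=\frac{BT}{n^2c_p}(c_Tn^2+Cs^2)-\frac{B}{2w}(c_TT^2+C\mu^2).
\end{align}
This is the result of Ref.~\cite{KM}. The factor $n^2$ next to $c_T$, which is required by dimensions, is missing in the preprint.

Three statements hold at all field strengths.

\emph{The velocities are bracketed.} Let $\hat v_0\le\dots\le\hat v_N$ solve $\det(K-\hat v\chi)=0$. These are the velocities obtained by holding the fluid at rest. They belong to the restriction of the two forms $A^z$ and $A^0$ to the hyperplane $\delta y=0$. Cauchy's interlacing theorem~\cite{HJ} therefore gives
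\begin{align}
v_0\le\hat v_0\le v_1\le\hat v_1\le\dots\le v_N\le\hat v_N\le v_{N+1}.
\label{inter}
\end{align}
For one charge with $C,c_T,B>0$, both $\hat v_0$ and $\hat v_1$ are positive. The thermal chiral magnetic wave then moves along $B$ in the no-drag frame at every density and field strength.

\emph{The anomaly counts the directions.} By Sylvester's law of inertia~\cite{HJ}, the numbers $(N_+,N_-)$ of positive and negative velocities equal those of the positive and negative eigenvalues of $A^z$. Let $(k_+,k_-)$ be the corresponding numbers for $K$. If $K$ is invertible, its Schur complement in $A^z$ is $-\Delta$. If $\kappa=0$ and $K_c$ is invertible, the Schur complement of $K_c$ is a $2\times2$ matrix with determinant $-s^2$. Hence
\begin{align}
(N_+,N_-)=\begin{cases}
(k_+,\;k_-+1),&K\text{ invertible},\ \Delta>0,\\
(k_++1,\;k_-),&K\text{ invertible},\ \Delta<0,\\
(k_++1,\;k_-+1),&\kappa=0,\ K_c\text{ invertible}.
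\end{cases}
\label{count}
\end{align}
For invertible $K$, a mode is at rest precisely when $\Delta=0$.

The plasma with vector and axial charges in a vector field has $\kappa=0$ and $k_\pm=1$. Exactly two of its longitudinal modes move each way, for all $B\neq0$, $\mu$ and $\mu_5$. Reference~\cite{Ab} found that both magnetic heat waves can move the same way in the Landau frame. By Eq.~(\ref{count}), this can only come from the drift of that frame.

\emph{The count is dynamically protected.} By Eq.~(\ref{Delta}), a fluid element cannot reach or cross $\Delta=0$ during smooth evolution. In each case of Eq.~(\ref{count}), $(N_+,N_-)$ is therefore constant along every worldline. No compression, expansion or parallel electric field can stop or reverse one of the waves relative to the fluid while the flow remains smooth and ideal.

\subsection*{Waves of finite amplitude}

Let $K$ be invertible, $\Delta\neq0$ and $\bm E=0$. Equation (\ref{hidden}) defines a comoving coordinate by $dm=q_*(dz-W\,dt)$. Using Eq.~(\ref{id1}), the entropy and charge equations take the exact form
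\begin{align}
\del_t\Big(\frac{\bq}{q_*}\Big)\Big|_m+\del_m\Big(\frac{K\bmu}{\cosh y}\Big)=0 .
\label{lag}
\end{align}

Now take one charge with $K>0$, and work to leading order in $B$ at arbitrary amplitude. In a thermal wave $y$ and $\del_t$ are $O(B)$, so Eq.~(\ref{B2}) gives $\del_zp=O(B^2)$. If the distant fluid is undisturbed, the state stays on one isobar.

Draw this isobar in the plane $\bm X=K^{1/2}\bmu=\sqrt B\,(\sqrt{c_T}\,T,\sqrt C\,\mu)$. It is strictly convex because $\chi>0$. At leading order $K^{-1/2}\bq/q_*$ is its unit normal $\hat{\bm n}=(\cos\vartheta,\sin\vartheta)$, and Eq.~(\ref{lag}) becomes $\del_t\hat{\bm n}+\del_m\bm X=0$. Along the curve $d\bm X={\cal R}(\vartheta)\,d\hat{\bm n}$, where ${\cal R}$ is the radius of curvature. Thus
\begin{align}
\del_t\vartheta+{\cal R}(\vartheta)\,\del_m\vartheta=0,\qquad
\vartheta=\vartheta_{\rm in}\big(m-{\cal R}(\vartheta)\,t\big).
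\label{curv}
\end{align}
In the coordinate $m$, the wave velocity is the radius of curvature of the isobar. A general correspondence between systems such as Eq.~(\ref{normal}) and hypersurfaces is due to Ferapontov~\cite{Fe}.

A localized pulse keeps its shape if and only if the part of the isobar that it covers is a circular arc. Otherwise ${\cal R}(\vartheta_{\rm in}(m))$ decreases somewhere, and the solution (\ref{curv}) breaks at
\begin{align}
t=\Big[\max_m\big(-\del_m{\cal R}(\vartheta_{\rm in})\big)\Big]^{-1}.
\end{align}
For free Weyl fermions $p\propto X_1^4+6X_1^2X_0^2+\frac{21}{5}X_0^4$. Its isobars contain no circular arc, so every nontrivial pulse breaks.

\section{Conclusions and outlook}

We have extended the thermal chiral waves of Ref.~\cite{KM} beyond slow rotation, weak field, one charge and small amplitude. The vortical waves obey Eq.~(\ref{main}) for any $\Omega r<1$ at which first-order hydrodynamics applies. Their velocities (\ref{vj}) contain a centrifugal inertia term that vanishes in conformal fluids, and in that case an absorbing wall limits their quality factor by Eq.~(\ref{Q}). For the magnetic waves we found the exact conservation laws (\ref{hidden}) and (\ref{hidden0}) and the normal form (\ref{normal}). The velocities obey the bounds (\ref{inter}) and the counting rule (\ref{count}) at every field strength.

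The linear vortical analysis is restricted to axisymmetric perturbations. The magnetic analysis is restricted to smooth ideal flow along an external field, and dynamical electromagnetism can overdamp such waves~\cite{RGS}. It would be interesting to find how the current (\ref{hidden}) changes across shocks, and whether a remnant of it survives when vorticity and a magnetic field are both present.

\begin{thebibliography}{99}
\bibitem{SS} D.~T.~Son and P.~Sur\'owka, Phys. Rev. Lett. {\bf 103}, 191601 (2009).
\bibitem{NO} Y.~Neiman and Y.~Oz, JHEP {\bf 03}, 023 (2011), arXiv:1011.5107.
\bibitem{KY} D.~E.~Kharzeev and H.-U.~Yee, Phys. Rev. D {\bf 83}, 085007 (2011).
\bibitem{JHL} Y.~Jiang, X.-G.~Huang and J.~Liao, Phys. Rev. D {\bf 92}, 071501 (2015).
\bibitem{Ch} M.~N.~Chernodub, JHEP {\bf 01}, 100 (2016), arXiv:1509.01245.
\bibitem{KM} T.~Kalaydzhyan and E.~Murchikova, arXiv:1609.00024.
\bibitem{Ab} N.~Abbasi, D.~Allahbakhshi, A.~Davody and S.~F.~Taghavi, arXiv:1612.08614.
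\bibitem{MAC} S.~Morales-Tejera, V.~E.~Ambru\c{s} and M.~N.~Chernodub, arXiv:2403.19755.
\bibitem{RGS} D.~O.~Rybalka, E.~V.~Gorbar and I.~A.~Shovkovy, arXiv:1807.07608.
\bibitem{Am} M.~Ammon, S.~Grieninger, J.~Hernandez, M.~Kaminski, R.~Koirala, J.~Leiber and J.~Wu, arXiv:2012.09183, Sec.~2.1 and App.~A.2.
\bibitem{DHN} S.~Dubovsky, L.~Hui and A.~Nicolis, arXiv:1107.0732.
\bibitem{nodrag} K.~Rajagopal and A.~V.~Sadofyev, JHEP {\bf 10}, 018 (2015); M.~A.~Stephanov and H.-U.~Yee, Phys. Rev. Lett. {\bf 116}, 122302 (2016).
\bibitem{El} A.~Eliassen, Astrophys. Norv. {\bf 5}, 19 (1951).
\bibitem{BKY} G.~Ba\c{s}ar, D.~E.~Kharzeev and H.-U.~Yee, arXiv:1305.6338.
\bibitem{GA} L.~Gavassino and M.~Antonelli, \emph{Heat propagation in rotating relativistic bodies}, arXiv:2509.00198.
\bibitem{Ba} J.~Barta, C. R. Acad. Sci. Paris {\bf 204}, 472 (1937).
\bibitem{FJ} R.~Floreanini and R.~Jackiw, Phys. Rev. Lett. {\bf 59}, 1873 (1987).
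\bibitem{DN} B.~A.~Dubrovin and S.~P.~Novikov, Sov. Math. Dokl. {\bf 27}, 665 (1983).
\bibitem{GLR} P.~Glorioso, H.~Liu and S.~Rajagopal, JHEP {\bf 01}, 043 (2019), arXiv:1710.03768.
\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Ch.~4.
\bibitem{Fe} E.~V.~Ferapontov, J. Sov. Math. {\bf 55}, 1970 (1991).
\end{thebibliography}

\end{document}
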